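\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{A Short Proof of the Airy Path Integral Representation\\
for the Kadomtsev--Petviashvili Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quastel and Rodriguez solved the Kadomtsev--Petviashvili II (KP-II) equation
by an expectation over the Airy line ensemble, in which the initial data act
as a potential. We give a short proof of their theorem for smooth compactly
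supported data, including the Fredholm determinant formula, analyticity, and
the smooth recovery of the initial data. The proof needs no discretization,
no finite-particle approximation, and no general theorem on determinant
solutions of KP. An interpolation argument then gives the three cases of
their existence theorem together, and removes its differentiability
hypothesis on growing data.
\end{abstract}

\tableofcontents

\section{The Airy lines and the representation}\label{sec:intro}

We study the Cauchy problem for KP-II in the normalization of Quastel and
Rodriguez \cite{QRo},
\begin{equation}\label{KP}
 \partial_t\phi-\frac12\phi\,\partial_r\phi+\frac1{12}\partial_r^3\phi
 +\frac14\partial_x^2\partial_r^{-1}\phi=0,\qquad\phi(0,x,r)=V(x,r).
\end{equation}
Primitives vanish at $r=+\infty$, so that
$\partial_r^{-1}h(r)=-\int_r^\infty h(w)\diff w$ and
$\partial_r^{-2}h(r)=\int_r^\infty(w-r)h(w)\diff w$. All potentials $V$ are
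real Borel functions on $\R^2$, and $z_\pm=\max\{\pm z,0\}$.

Let $\bar{\mathcal A}_1>\bar{\mathcal A}_2>\cdots$ be the continuous curves
of the stationary Airy line ensemble \cite{PS,CH}. For $t>0$ and $x,r\in\R$,
put
\begin{equation}\label{eq:curves}
 X_i(y)=r+\frac{(y-x)^2}t-t^{1/3}\bar{\mathcal A}_i\bigl(t^{-2/3}(y-x)\bigr).
\end{equation}
By stationarity, these have the law of the curves $r-\mathcal A_i^{t,x}$ of
\cite{QRo}. The occupation of $V$, its path integral, and the proposed
solution are
\begin{equation}\label{eq:representation}
 I_V=\sum_{i\ge1}\int_\R V\bigl(y,X_i(y)\bigr)\diff y,\qquad
 Z_V(t,x,r)=\E e^{-I_V},\qquad\phi_V=-2\partial_r^2\log Z_V.
\end{equation}
Write $p_s(z)=(4\pi s)^{-1/2}e^{-z^2/(4s)}$ for the heat kernel, and let
\begin{equation}\label{eq:S}
\begin{aligned}
 S_{t,\alpha}(w,u)
 &=t^{-1/3}e^{\frac{2\alpha^3}{3t^2}+\frac{\alpha(u-w)}t}
   \Ai\bigl(t^{-1/3}(u-w)+t^{-4/3}\alpha^2\bigr)\\
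 &=\frac1{2\pi i}\int_\Gamma e^{tk^3/3+\alpha k^2+(w-u)k}\diff k,
\end{aligned}
\end{equation}
where $\Gamma=\{1+se^{\pm i\pi/3}:s\ge0\}$ is oriented upwards. The second
line is the contour integral for $\Ai$ after an affine change of $k$.

We use three standard facts about the curves. Points of the plane are written
$\zeta=(y,w)$.
\begin{enumerate}
\item[(A1)] For pairwise distinct $y_1,\dots,y_n$ and bounded measurable $h$
with compact support,
\[
 \E\sum_{i_1,\dots,i_n\ge1}h\bigl(X_{i_1}(y_1),\dots,X_{i_n}(y_n)\bigr)
 =\int_{\R^n}h(w_1,\dots,w_n)
  \det\bigl[\widehat K(\zeta_j,\zeta_k)\bigr]_{j,k=1}^n\diff\mathbf w,
\]
where $\zeta_j=(y_j,w_j)$, $\widehat K=G-H$, and
\[
 G(\zeta,\zeta')=\int_r^\infty S_{t,x-y}(w,u)S_{t,y'-x}(w',u)\diff u,\qquad
 H(\zeta,\zeta')=\mathbf 1_{\{y<y'\}}p_{y'-y}(w'-w).
\]
Up to conjugation, $\widehat K$ is the extended Airy kernel, which defines
the ensemble, in the coordinates \eqref{eq:curves}.

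\item[(A2)] For fixed $y$, the points $X_i(y)$ form a determinantal process
whose kernel $\Pi$, a rescaled Airy kernel, is an orthogonal projection on
$L^2(\R)$. Its density is
\[
 \varrho(y,w)=t^{-1/3}\rho_{\rm Ai}\bigl(t^{-1/3}(r+v^2-w)\bigr),\qquad
 \rho_{\rm Ai}(z)=\int_z^\infty\Ai(s)^2\diff s,\qquad v=\frac{y-x}{\sqrt t}.
\]
We keep this meaning of $v$ throughout. In particular, $\E I_V=\int V\varrho$
when $\int|V|\varrho<\infty$.

\item[(A3)] For $\beta>0$ we have
$\int_\R e^{\beta z}\Ai(z)^2\diff z=e^{\beta^3/12}/(2\sqrt{\pi\beta})$
\cite[Lemma~2.6]{Ok}, and therefore
\begin{equation}\label{eq:laplace}
 \int_\R e^{-\beta w}\varrho(y,w)\diff w
 =\frac{e^{\beta^3t/12-\beta(r+v^2)}}{2\sqrt{\pi t}\,\beta^{3/2}},\qquad
 \int_{\R^2}e^{-\beta w}\varrho=\frac{e^{\beta^3t/12-\beta r}}{2\beta^2}.
\end{equation}
\end{enumerate}
Beyond these we need only textbook tools, such as the basic properties of
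traces and Fredholm determinants \cite{Simon}. No result of \cite{QRo} is
used in the proofs.

\subsection{Main results}

\paragraph{Compactly supported data.}
Our main purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorem~1.3]{QRo}}]\label{thm:compact}
Suppose that $V\in C_c^\infty(\R^2)$ is supported in $(a,b)\times\R$. Let
$\mathbf B$ be a Brownian bridge with diffusion coefficient $2$ from $(a,w)$
to $(b,w')$, and put
\begin{align}
 D_{a,b;V}(w,w')&=p_{b-a}(w'-w)\,
   \E\Bigl[1-e^{-\int_a^bV(y,\mathbf B(y))\diff y}\Bigr],\label{eq:defect}\\
 K_{t,x;V}(u,u')&=\iint_{\R^2}S_{t,a-x}(w,u)D_{a,b;V}(w,w')S_{t,x-b}(w',u')
   \diff w\diff w'.\label{eq:kernel}
\end{align}
\begin{enumerate}
\item[\textup{(a)}] For $t>0$ and $x,r\in\R$, with
$\chi_r=\mathbf 1_{[r,\infty)}$, the operator $\chi_rK_{t,x;V}\chi_r$ is trace
class and $Z_V(t,x,r)=\det(I-\chi_rK_{t,x;V}\chi_r)_{L^2(\R)}$.
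\item[\textup{(b)}] The function $\phi_V$ is real analytic on
$(0,\infty)\times\R^2$ and solves the equation in \eqref{KP} there.
\item[\textup{(c)}] As $t\downarrow0$, $\phi_V(t,\cdot,\cdot)\to V$ in
$C^\infty_{\rm loc}(\R^2)$.
\end{enumerate}
\end{theorem}

The proof of (a) in \cite{QRo} replaces $I_V$ by a Riemann sum, reduces a
block determinant, and takes one limit on the probabilistic side and another
in trace norm. This is also the route of Corwin, Quastel and Remenik
\cite{CQR} for a hard barrier, and of Borodin, Corwin and Remenik \cite{BCR}
for nonnegative potentials. Part (b) is then obtained from the theorem of
Quastel and Remenik \cite[Theorem~1.3]{QRe}, whose scalar case goes back to
P\"oppe \cite{Poppe}. A second proof in \cite[Section~4]{QRo} passes to the
limit in a Toda equation for nonintersecting bridges. Part (c) combines a
variance estimate, bounds on all moments, and a separate bound on exponential
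moments \cite[Appendix~B]{QRo}.

Section~\ref{sec:compact} contains our whole proof. It rests on three
observations.

First, no mesh is needed. The moment $\E I_V^n$ is an integral over positions
$y_1,\dots,y_n$ that are almost everywhere distinct, so (A1) computes it
exactly. The usual cycle expansion of a determinant (see, e.g., \cite{CL})
then identifies the cumulants of $I_V$ with traces, and gives
\[
 Z_V=\det(I-TG),\qquad T=(I+VH)^{-1}V,
\]
on a rectangle containing the support of $V$. The factorization behind this
formula appears in \cite[Proposition~3.7]{QRo}, where it is applied to the
result of the mesh limit. Here it replaces that limit.

Second, $T$ does not depend on $(t,x,r)$, and $\partial_rG$ has rank one. So
$Z_V$ is a Gram determinant of the kind found by Nakamura \cite{Nakamura}; see
also \cite[Chapter~3]{Hirota}. The classical verification of the bilinear KP
equation for such determinants takes a few lines, and we give it in full.

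Third, the single inequality of Proposition~\ref{prop:sandwich} gives
\[
 0\le\log Z_V+\E I_V\le C\sqrt t.
\]
It replaces the variance, moment and exponential moment estimates together.
Its ingredients, Jensen's inequality in $y$ and comparison with a Poisson
process, are used in \cite[Lemma~B.3]{QRo} to bound exponential moments of
nonnegative potentials. We apply them to signed potentials, and normalize
before using Jensen's inequality. The bound is then exact to first order in
$V$.

\paragraph{Existence.}
For $0<\delta\le B$, let
\[
 \omega(y,w)=\exp\bigl\{-B|y|+\min(\delta w,Bw)\bigr\},\qquad
 \|V\|_\omega=\int_{\R^2}|V|\,\omega.
\]

\begin{theorem}\label{thm:existence}
Suppose that $V\ge-M$ and $\|V\|_\omega<\infty$ for some $M\ge0$ and
$0<\delta\le B$. Then $0<Z_V<\infty$, the function $\phi_V$ is a $C^\infty$
solution of the equation in \eqref{KP} on $(0,\infty)\times\R^2$, and
$\phi_V(t,\cdot,\cdot)\to V$ in $\mathcal D'(\R^2)$ as $t\downarrow0$. If $V$
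has compact support, then $\phi_V$ is real analytic.
\end{theorem}

This contains the existence theorem \cite[Theorem~1.4]{QRo}, which treats
three classes of data bounded below by three different methods: integrable
data with compact support; data with $|V|\le Me^{-\delta'w_+}$; and $C^5$ data
bounded by $Ce^{B'|y|-\delta'w}$ together with five derivatives. For the last
two classes, take $\delta=\delta'/2$ and $B=|B'|+\delta'+1$. In the third
class we need no derivatives and obtain a smooth solution, which appears to be
new. For KdV, rough data that decay in one direction only were treated earlier
by Grudsky and Rybkin \cite{GR}.

We prove Theorem~\ref{thm:existence} in Section~\ref{sec:existence}. Cutting
$V$ off outside a square of side $2L$ changes $Z_V$ by $O(e^{-cL})$ at real
points, and the cut-off path integral is at most $e^{CL^9}$ at complex points.
These two bounds force all derivatives to converge as $L\to\infty$. We do not
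reprove the further variants in \cite[Section~3]{QRo}, such as algebraic decay
or an unbounded negative part, nor the other results of that paper.

\section{Compactly supported data}\label{sec:compact}

\subsection{The path integral and the mean occupation}

We begin with the only probabilistic estimate in the proof. It involves the
probability density
\[
 q(y)=\frac1{4\sqrt t\,(1+|v|)^{3/2}},\qquad y\in\R.
\]

\begin{proposition}\label{prop:sandwich}
If $\int|V|\varrho<\infty$, then
\begin{equation}\label{eq:sandwich}
 0\le\log Z_V+\int_{\R^2}V\varrho
 \le\int_{\R^2}|V|\min\{1,|V|/q\}\,e^{V_-/q}\varrho.
\end{equation}
If $V$ is bounded with compact support, the right side is finite, and for
fixed $(x,r)$ it is at most $C\sqrt t$ when $0<t\le1$.
\end{proposition}

\begin{proof}
The lower bound is Jensen's inequality. For the upper bound we may assume that
$V$ is bounded with compact support. Indeed, the occupations of
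$V\mathbf 1_{\{|V|\le n\}}\mathbf 1_{[-n,n]^2}$ converge to $I_V$ almost surely
and in mean, so the general case follows by Fatou's lemma.

Fix $y$, and put
\[
 Y(y)=\sum_iV\bigl(y,X_i(y)\bigr),\qquad m(w)=e^{-V(y,w)/q(y)}-1,\qquad
 \Lambda(y)=\int_\R m(w)\varrho(y,w)\diff w.
\]
By (A2), the operator $\Pi m\Pi$ is self-adjoint and trace class, its trace is
$\Lambda(y)$, and its eigenvalues are at least $-1$. Applying $0\le1+z\le e^z$
to each eigenvalue,
\[
 \E e^{-Y(y)/q(y)}=\E\prod_i\bigl(1+m(X_i(y))\bigr)=\det(I+\Pi m\Pi)
 \le e^{\Lambda(y)}.
\]
Since $I_V=\int Y\diff y$, Jensen's inequality for the density $q$ gives
\[
 e^{-\int q\Lambda}Z_V=\E\exp\int_\R q\,(-Y/q-\Lambda)\diff y
 \le\int_\R q\,\E e^{-Y/q-\Lambda}\diff y\le1.
\]
Hence $\log Z_V+\int V\varrho\le\int q\,(e^{-V/q}-1+V/q)\varrho$, and
\eqref{eq:sandwich} follows from $e^{-z}-1+z\le|z|\min\{1,|z|\}e^{z_-}$.

Finally, $V^2\le Ce^{-w}$ for bounded $V$ with compact support. By
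\eqref{eq:laplace} with $\beta=1$, the right side of \eqref{eq:sandwich} is
then at most
\[
 Ce^{t/12-r}\sqrt t\int_\R(1+|v|)^{3/2}
 \exp\bigl\{4\|V\|_\infty\sqrt t\,(1+|v|)^{3/2}-v^2\bigr\}\diff v.\qedhere
\]
\end{proof}

\subsection{From the moments to a Fredholm determinant}\label{sec:det}

In this subsection and the next, $V$ is bounded and vanishes outside a compact
rectangle $Q\subset(a,b)\times\R$. We regard $G$, $H$ and multiplication by
$V$ as operators on $L^2(Q)$. The pairing
$\langle\xi,\eta\rangle=\int_Q\xi\eta$ is bilinear, and $\xi\otimes\eta$ is the
operator with kernel $\xi(\zeta)\eta(\zeta')$.

The operator $H$ is Hilbert--Schmidt, because $\int p_s^2=(8\pi s)^{-1/2}$ is
integrable at $s=0$. By the semigroup property, the kernel of $(VH)^n$ is at
most $\|V\|_\infty^n(y'-y)^{n-1}H(\zeta,\zeta')/(n-1)!$ in absolute value.
Schur's test gives $\|(VH)^n\|\le\|V\|_\infty^n(b-a)^n/n!$. So the Neumann
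series defines an entire function of $\lambda$,
\[
 T_\lambda=\lambda(I+\lambda VH)^{-1}V,\qquad T=T_1.
\]

Next let $\Omega=\{(t,x,r)\in\C^3:\re t>0\}$. On $\Gamma$ we have
$k^3=-|k|^3+O(|k|^2)$. So, by Young's inequality, for $k\in\Gamma$,
$\alpha\in\C$ and $w\in\R$,
\begin{equation}\label{eq:integrand}
 \bigl|e^{tk^3/3+\alpha k^2+(w-r)k}\bigr|
 \le C\exp\bigl\{C|\alpha|^3+C|w|^{3/2}-c|k|^3\bigr\},
\end{equation}
with $C,c>0$ uniform on compact subsets of $\Omega$. Thus \eqref{eq:S} extends
holomorphically, and since $\re k\ge1$,
\begin{equation}\label{eq:S-bound}
 |S_{t,\alpha}(w,r+u)|\le C\exp\bigl\{C|\alpha|^3+C|w|^{3/2}-u\bigr\},
 \qquad u\ge0.
\end{equation}
Define $f(u),g(u)\in L^2(Q)$ by $f(u)(\zeta)=S_{t,x-y}(w,u)$ and
$g(u)(\zeta)=S_{t,y-x}(w,u)$. By \eqref{eq:S-bound}, the integral
\begin{equation}\label{eq:G}
 G=\int_0^\infty f(r+u)\otimes g(r+u)\diff u
\end{equation}
converges in trace norm and is holomorphic on $\Omega$. Moreover,
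$\|G(t,x,r+u)\|_1=O(e^{-2u})$ as $u\to+\infty$, locally uniformly on $\Omega$.

\begin{proposition}\label{prop:gram}
For $t>0$ and $x,r\in\R$, $Z_V=\det(I-TG)_{L^2(Q)}$. Consequently $Z_V$
extends holomorphically to $\Omega$, and $Z_V-1$ and all its derivatives are
$O(e^{-2r})$ as $r\to+\infty$, locally uniformly in $(t,x)$.
\end{proposition}

\begin{proof}
The function $d(\lambda)=\det(I-T_\lambda G)$ is entire. So is
$\E e^{-\lambda I_V}$, since Proposition~\ref{prop:sandwich} gives
$\E e^{\theta I_{|V|}}<\infty$ for all $\theta>0$. Both equal $1$ at
$\lambda=0$. We show that their logarithms have the same Taylor series there.

\textit{The expectation.} By Fubini's theorem and (A1),
\[
 \E I_V^n=\int_{Q^n}
 \det\bigl[V(\zeta_j)\widehat K(\zeta_j,\zeta_k)\bigr]_{j,k=1}^n
 \diff\zeta_1\cdots\diff\zeta_n.
\]
Expand the determinant over permutations. Each term factors over the cycles of
the permutation, and a cycle of length $n$ contributes $(-1)^{n-1}c_n$, where
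\[
 c_n=\int_{Q^n}\prod_{j=1}^nV(\zeta_j)\widehat K(\zeta_j,\zeta_{j+1})
 \diff\zeta_1\cdots\diff\zeta_n,\qquad\zeta_{n+1}=\zeta_1.
\]
Since $H$ vanishes on the diagonal, \eqref{eq:G} gives $c_1=\tr VG$. For
$n\ge2$ the integral converges absolutely and equals $\tr(V\widehat K)^n$,
because $V\widehat K$ is Hilbert--Schmidt. Also $\tr(VH)^n=0$ for $n\ge2$,
because $y_1<\dots<y_n<y_1$ is impossible. There are $(n-1)!$ cycles on $n$
labels, so the exponential formula gives
\begin{equation}\label{eq:cumulants}
 \log\E e^{-\lambda I_V}=-\sum_{n\ge1}\frac{\lambda^n}nc_n,\qquad
 c_n=\tr\bigl[(V\widehat K)^n-(-VH)^n\bigr]\quad(n\ge1).
\end{equation}

\textit{The determinant.} Since $\widehat K=G-H$, we have
$I-T_\lambda G=(I+\lambda VH)^{-1}(I-\lambda V\widehat K)$. For small
$\lambda$, Jacobi's formula and conjugation by $I+\lambda VH$ under the trace
give
\[
 \frac{d'(\lambda)}{d(\lambda)}
 =-\tr\bigl[V\widehat K(I-\lambda V\widehat K)^{-1}+VH(I+\lambda VH)^{-1}\bigr]
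 =-\sum_{n\ge1}\lambda^{n-1}c_n.
\]
The expansion converges in trace norm because $V\widehat K+VH=VG$ is trace
class. It is the derivative of \eqref{eq:cumulants}, so $Z_V=d(1)$. The
remaining claims follow from the properties of $G$ and Cauchy's estimates.
\end{proof}

The kernel \eqref{eq:kernel} is obtained by reversing the order of two factors
in this determinant.

\begin{proposition}\label{prop:kernel}
For $(t,x,r)\in\Omega$, the kernel $\mathcal K(u,u')=K_{t,x;V}(r+u,r+u')$
defines a trace-class operator on $L^2(\R_+)$, and $Z_V=\det(I-\mathcal K)$.
\end{proposition}

\begin{proof}
Let $\xi_w(y,z)=p_{y-a}(z-w)$ and $\eta_w(y,z)=p_{b-y}(w-z)$. Their norms in
$L^2(Q)$ are at most $Ce^{-cw^2}$. Expanding the exponential in
\eqref{eq:defect} and ordering the times gives
\[
 D_{a,b;V}(w,w')=\sum_{n\ge0}\langle\xi_w,(-VH)^nV\eta_{w'}\rangle
 =\langle\xi_w,T\eta_{w'}\rangle.
\]
By \eqref{eq:S-bound}, the integral \eqref{eq:kernel} therefore converges
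absolutely. From $\int p_s(z-w)e^{kw}\diff w=e^{sk^2+kz}$ and \eqref{eq:S} we
get $\int p_s(z-w)S_{t,\alpha}(w,u)\diff w=S_{t,\alpha+s}(z,u)$. Integrating in
$w$ and $w'$,
\[
 \mathcal K(u,u')=\langle g(r+u),Tf(r+u')\rangle.
\]
Thus $\mathcal K=\Psi T\Phi$, where $\Phi h=\int_0^\infty f(r+u)h(u)\diff u$
and $(\Psi\xi)(u)=\langle g(r+u),\xi\rangle$ are Hilbert--Schmidt. Since
$\Phi\Psi=G$, we have $\det(I-\mathcal K)=\det(I-T\Phi\Psi)=Z_V$.
\end{proof}

For real $(t,x,r)$, translation by $r$ turns this into
Theorem~\ref{thm:compact}(a).

\subsection{From the determinant to KP-II}\label{sec:KP}

In this subsection the subscripts $t$, $x$ and $r$ denote derivatives.

\begin{proposition}\label{prop:hirota}
On $(0,\infty)\times\R^2$, the function $Z=Z_V$ satisfies
\begin{equation}\label{eq:hirota}
 Z(Z_{rrrr}+3Z_{xx}+12Z_{tr})-4Z_r(Z_{rrr}+3Z_t)+3(Z_{rr}^2-Z_x^2)=0.
\end{equation}
\end{proposition}

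\begin{proof}
Let $f_i=\partial_r^if(r)$ and $g_j=\partial_r^jg(r)$. By \eqref{eq:S},
\[
 \partial_xf_i=f_{i+2},\qquad\partial_xg_j=-g_{j+2},\qquad
 \partial_tf_i=-\tfrac13f_{i+3},\qquad\partial_tg_j=-\tfrac13g_{j+3}.
\]
So each first derivative of the integrand in \eqref{eq:G} is an exact
derivative in $u$, and
\[
 G_r=-f_0\otimes g_0,\qquad G_x=f_0\otimes g_1-f_1\otimes g_0,\qquad
 G_t=\tfrac13(f_2\otimes g_0-f_1\otimes g_1+f_0\otimes g_2).
\]
Since $Z>0$, we may define $U=(I-TG)^{-1}T$ and
$s_{ij}=\langle g_j,Uf_i\rangle$. For a derivative $\partial$ in any of the
three variables, $\partial Z=-Z\tr(U\,\partial G)$ and
$\partial U=U(\partial G)U$. The first identity gives
\[
 Z_r=Zs_{00},\qquad Z_x=Z(s_{10}-s_{01}),\qquad
 Z_t=-\tfrac13Z(s_{20}-s_{11}+s_{02}),
\]
and the second then gives
\begin{align*}
 \partial_r(Zs_{ij})&=Z(s_{i+1,j}+s_{i,j+1})+Z(s_{00}s_{ij}-s_{0j}s_{i0}),\\
 \partial_xs_{ij}&=s_{i+2,j}-s_{i,j+2}+s_{0j}s_{i1}-s_{1j}s_{i0}.
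\end{align*}
The expression $s_{00}s_{ij}-s_{0j}s_{i0}$ vanishes if $i=0$ or $j=0$. For
$i=j=1$ we call it $\Delta$. Then
\begin{align*}
 Z_{rr}&=Z(s_{10}+s_{01}),&
 Z_{rrrr}&=Z(s_{30}+3s_{21}+3s_{12}+s_{03}+2\Delta),\\
 Z_{rrr}&=Z(s_{20}+2s_{11}+s_{02}),&
 Z_{xx}&=Z(s_{30}-s_{21}-s_{12}+s_{03}+2\Delta),\\
 &&Z_{tr}&=-\tfrac13Z(s_{30}+s_{03}-\Delta).
\end{align*}
The three terms of \eqref{eq:hirota} are therefore $12Z^2\Delta$,
$-12Z^2s_{00}s_{11}$ and $12Z^2s_{01}s_{10}$, and their sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}(b)]
The function $F=\log Z_V$ is real analytic by
Propositions~\ref{prop:sandwich} and~\ref{prop:gram}. Divided by $Z^2$,
\eqref{eq:hirota} reads
\begin{equation}\label{eq:logKP}
 12F_{tr}+6F_{rr}^2+F_{rrrr}+3F_{xx}=0.
\end{equation}
Since $Z_V-1$ and its derivatives decay exponentially as $r\to+\infty$, we
have $\partial_r^{-1}\phi_V=-2F_r$. Applying $-\frac16\partial_r$ to
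\eqref{eq:logKP} gives the equation in \eqref{KP} for $\phi_V=-2F_{rr}$.
\end{proof}

\subsection{Recovering the initial data}\label{sec:initial}

\begin{proof}[Proof of Theorem~\ref{thm:compact}(c)]
\textit{Pointwise convergence.} Fix $(x,r)$, and consider the finite measure
$e^{-w}\varrho\diff y\diff w$. By \eqref{eq:laplace}, its $y$-marginal is a
multiple of the Gaussian law with mean $x$ and variance $t/2$. Also by
\eqref{eq:laplace}, as $t\downarrow0$,
\[
 \int_{\R^2}e^{-\beta w}\varrho\longrightarrow\frac{e^{-\beta r}}{2\beta^2}
 =\frac12\int_r^\infty(w-r)e^{-\beta w}\diff w,\qquad\beta>0.
\]
By the continuity theorem for Laplace transforms, the measure therefore
converges weakly to $\delta_x(\diff y)\,\frac12(w-r)_+e^{-w}\diff w$.
Integrating $e^wV$ against it gives, for every $V\in C_c(\R^2)$,
\begin{equation}\label{eq:mean}
 \int_{\R^2}V\varrho\longrightarrow\tfrac12\partial_r^{-2}V(x,r).
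\end{equation}
By Proposition~\ref{prop:sandwich},
$Z_V(t,x,r)\to\exp\{-\frac12\partial_r^{-2}V(x,r)\}$.

\textit{Derivatives.} As in \cite[Lemma~B.4]{QRo}, we put the derivatives on
$V$. Let $\mu_t$ be the occupation measure of the curves \eqref{eq:curves} for
$x=r=0$, so that in general $I_V=\int V(x+y,r+w)\diff\mu_t(y,w)$. For $(x,r)$
in a bounded open set, the integrand vanishes outside a fixed compact
rectangle $Q'$. Hence each derivative of $e^{-I_V}$ in $(x,r)$ is at most
$Ce^{\theta\mu_t(Q')}$ in absolute value, with $C$ and $\theta$ independent of
$t$. Now
\[
 \E e^{\theta\mu_t(Q')}=Z_{-\theta\mathbf 1_{Q'}}(t,0,0)
\]
is bounded for $0<t\le1$, by Proposition~\ref{prop:sandwich} and
\eqref{eq:laplace}. So we may differentiate under the expectation, and the
functions $Z_V(t,\cdot,\cdot)$, $0<t\le1$, are bounded in
$C^\infty_{\rm loc}(\R^2)$. By the Arzel\`a--Ascoli theorem, their pointwise
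convergence is convergence in $C^\infty_{\rm loc}$. The limit is positive, and
applying $-2\partial_r^2\log$ gives $\phi_V(t,\cdot,\cdot)\to V$.
\end{proof}

This completes the proof of Theorem~\ref{thm:compact}.

\section{Extension to decaying data}\label{sec:existence}

Theorem~\ref{thm:existence} follows from a crude bound at complex points
(Proposition~\ref{prop:crude}) and an interpolation inequality
(Lemma~\ref{lem:interpolation}).

\subsection{Integrable data with compact support}

The next bound does not depend on the positive part of $V$. Its proof uses the
Laguerre basis, a standard device for Hankel operators \cite{Peller}. The
value $9$ of the exponent plays no role.

\begin{proposition}\label{prop:crude}
Let $L\ge1$, and let $V\ge-M$ be integrable and vanish outside $[-L,L]^2$.
Then $Z_V$ extends holomorphically to $\Omega$ and satisfies
\eqref{eq:hirota}. On each compact subset of $\Omega$ we have
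$|Z_V|\le e^{CL^9}$, where $C$ depends only on that subset and on $M$.
\end{proposition}

\begin{proof}
Suppose first that $V$ is bounded, so that only the inequality is new. Apply
Proposition~\ref{prop:kernel} with $b=-a=2L$.

\textit{The defect.} The integral along the bridge in \eqref{eq:defect} is at
least $-2ML$, and it vanishes unless the bridge visits $[-L,L]$. With
$\sigma(w)=(|w|-L)_+$, this gives
\[
 |D_{a,b;V}(w,w')|\le e^{2ML}p_{4L}\bigl(\sigma(w)+\sigma(w')\bigr)
 \le e^{2ML}e^{-(\sigma(w)^2+\sigma(w')^2)/(16L)}.
\]
Here we use the reflection principle if $w,w'>L$ or $w,w'<-L$, and
$|w-w'|\ge\sigma(w)+\sigma(w')$ otherwise. By Young's inequality,
$C|w|^{3/2}\le C'L^3+\sigma(w)^2/(32L)$. Hence
\begin{equation}\label{eq:D-bound}
 \iint_{\R^2}|D_{a,b;V}(w,w')|\,e^{C|w|^{3/2}+C|w'|^{3/2}}\diff w\diff w'
 \le e^{C''L^3}.
\end{equation}

\textit{The columns.} Let $e_j(u)=\sqrt2\,e^{-u}\mathrm L_j(2u)$, $j\ge0$,
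where $\mathrm L_j$ are the Laguerre polynomials. These functions form an
orthonormal basis of $L^2(\R_+)$, and
$\int_0^\infty e^{-ku}e_j(u)\diff u=\sqrt2\,(k-1)^j/(k+1)^{j+1}$. For
$\re k\ge1$,
\[
 \Bigl|\frac{k-1}{k+1}\Bigr|^j=\Bigl(1-\frac{4\re k}{|k+1|^2}\Bigr)^{j/2}
 \le e^{-j/(2|k|^2)}\le e^{|k|^2/2-\sqrt j}.
\]
So \eqref{eq:S} and \eqref{eq:integrand} give
\[
 \Bigl|\int_0^\infty S_{t,x-b}(w',r+u)e_j(u)\diff u\Bigr|
 \le\exp\bigl\{CL^3+C|w'|^{3/2}-\sqrt j\bigr\}.
\]
Using \eqref{eq:S-bound} for the other Airy factor in \eqref{eq:kernel}, and
then \eqref{eq:D-bound}, we obtain $\|\mathcal Ke_j\|\le e^{CL^3-\sqrt j}$ with
a larger $C$. Hadamard's inequality for the finite sections of $\mathcal K$
now gives
\[
 |Z_V|=|\det(I-\mathcal K)|\le\prod_{j\ge0}\bigl(1+e^{CL^3-\sqrt j}\bigr)
 \le e^{C'L^9}.
\]
Indeed, the factors with $j<4C^2L^6$ are at most $2e^{CL^3}$, and the others
are at most $1+e^{-\sqrt j/2}$.

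\textit{Unbounded $V$.} At real points, $Z_{\min(V,n)}\to Z_V$ by dominated
convergence. The bound just proved is uniform in $n$, and a holomorphic
function on $\Omega$ is determined by its values at real points. By Montel's
theorem the convergence is therefore locally uniform on $\Omega$, and
holomorphy, the bound and \eqref{eq:hirota} pass to the limit.
\end{proof}

\subsection{Weighted data}

The following lemma is of a classical kind, in the spirit of Bernstein's
inverse theorems in approximation theory. It uses Markov's inequality: a
polynomial $P$ of degree at most $d$ satisfies $\sup|P'|\le2d^2\sup|P|$ on
$[-\frac12,\frac12]$. For both see \cite[Chapters~4 and~7]{DL}.

\begin{lemma}\label{lem:interpolation}
Let $h$ be holomorphic on a polydisc in $\C^3$ with real center $z_0$ and
radius $\kappa$. Suppose that $|h|\le e^N$ on the polydisc and
$|h|\le\varepsilon$ at its real points, where $N\ge1$ and $\varepsilon>0$.
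Then, for every multi-index $\gamma$,
\[
 |\partial^\gamma h(z_0)|
 \le C_{\gamma,\kappa}N^{2|\gamma|}(\varepsilon+\sqrt\varepsilon).
\]
\end{lemma}

\begin{proof}
We may take $z_0=0$ and $\kappa=1$, so that the Taylor coefficients of $h$ are
at most $e^N$ in modulus. Let $d\ge|\gamma|$ be the least integer with
$2^{-d}e^N\le\varepsilon$, and let $P$ be the part of the Taylor series of
degree at most $d$ in each variable. On $[-\frac12,\frac12]^3$ we have
$|h-P|\le12\cdot2^{-d}e^N$, and so $|P|\le13\varepsilon$. Markov's inequality
in each variable gives
$|\partial^\gamma h(0)|=|\partial^\gamma P(0)|\le13(2d^2)^{|\gamma|}\varepsilon$.
The lemma follows, since $d\le C_\gamma N(1+(\log\varepsilon)_-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
\textit{Step 1: Finiteness.} Fix $\theta\ge0$ and $R>0$. We claim that there
are $C,c>0$ such that, for $0<t\le R$ and $|x|,|r|\le R$,
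\begin{equation}\label{eq:density}
 e^{\theta/q(y)}\varrho(y,w)\le Ct^{-1/2}e^{-c(|y|+|w|+v^2)}\omega(y,w).
\end{equation}
Since $\varrho$ increases in $w$, \eqref{eq:laplace} gives
$\varrho\le C_\beta t^{-1/2}e^{\beta(w-v^2)}$ for each $\beta>0$. Take
$\beta=\delta/2$ for $w\ge0$ and $\beta=B+\delta/2$ for $w<0$. The factor
$e^{-\delta v^2/4}$ absorbs $e^{\theta/q+(B+1)|y|}$, because
$1/q+|y|\le C(1+|v|)^{3/2}$. This proves \eqref{eq:density}.

By \eqref{eq:sandwich} and \eqref{eq:density} with $\theta=M$, we have
$|\log Z_V|\le Ct^{-1/2}\|V\|_\omega$, so $0<Z_V<\infty$. Applied to $-2V_-$,
the same argument gives $\log\E e^{2I_{V_-}}\le Ct^{-1/2}\|V\|_\omega$. For $V$
with compact support, $\phi_V$ is real analytic by
Proposition~\ref{prop:crude}.

\textit{Step 2: Smoothness and the equation.} The constants in this step are
uniform on compact subsets of $(0,\infty)\times\R^2$, and depend on $V$ only
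through $M$ and an upper bound for $\|V\|_\omega$. Let
$V_L=V\mathbf 1_{(-L,L)^2}$ for $L=0,1,2,\dots$. Both $I_V$ and $I_{V_L}$ are
at least $-I_{V_-}$, so
\[
 |e^{-I_V}-e^{-I_{V_L}}|\le e^{I_{V_-}}\min\{1,I_{|V-V_L|}\}
 \le e^{I_{V_-}}\bigl(I_{|V-V_L|}\bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality and Step~1,
\[
 |Z_V-Z_{V_L}|\le C\Bigl(\int_{\R^2}|V-V_L|\varrho\Bigr)^{1/2}
 \le C\|V\|_\omega^{1/2}e^{-cL/2}.
\]
Thus $Z_V=1+\sum_{L\ge1}h_L$ with $h_L=Z_{V_L}-Z_{V_{L-1}}$. By
Proposition~\ref{prop:crude}, Lemma~\ref{lem:interpolation} applies to $h_L$
with $N=CL^9$ and $\varepsilon=C\|V\|_\omega^{1/2}e^{-cL/2}$. It gives, for
every derivative in $(t,x,r)$,
\[
 |\partial^\gamma h_L|\le C_\gamma\|V\|_\omega^{1/4}L^{18|\gamma|}e^{-cL/4}.
\]
This is summable in $L$. Hence $Z_V$ is smooth, $Z_{V_L}\to Z_V$ in
$C^\infty_{\rm loc}$, and $Z_V$ satisfies \eqref{eq:hirota}. Moreover,
\begin{equation}\label{eq:derivatives}
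 |\partial^\gamma(Z_V-1)|\le C_\gamma\|V\|_\omega^{1/4}.
\end{equation}
For $s\ge0$, the translate $V^s(y,w)=V(y,w+s)$ satisfies $V^s\ge-M$,
$\|V^s\|_\omega\le e^{-\delta s}\|V\|_\omega$ and
$Z_{V^s}(t,x,r)=Z_V(t,x,r+s)$. Applying \eqref{eq:derivatives} to $V^s$ shows
that $Z_V-1$ and its derivatives decay exponentially as $r\to+\infty$, locally
uniformly in $(t,x)$. The equation in \eqref{KP} now follows from
\eqref{eq:logKP}, as in Section~\ref{sec:KP}.

\textit{Step 3: The initial condition.} Let $\mathcal C=[-R,R]^2$. Integrate
\eqref{eq:sandwich} over $(x,r)\in\mathcal C$, use \eqref{eq:density}, and
substitute $x=y-\sqrt t\,v$. This gives
\[
 \Bigl\|\log Z_V+\int V\varrho\Bigr\|_{L^1(\mathcal C)}
 \le C\int_{\R^2}|V|\,\omega\int_\R
 \min\bigl\{1,4\sqrt t\,|V|(1+|v|)^{3/2}\bigr\}e^{-cv^2}\diff v\diff\zeta,
\]
which tends to $0$ as $t\downarrow0$, by dominated convergence. The same
substitution shows that the linear maps $V\mapsto\int V\varrho$ are bounded
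from $L^1(\omega)$ to $L^1(\mathcal C)$, uniformly in $0<t\le R$. The map
$V\mapsto\frac12\partial_r^{-2}V$ is bounded between the same spaces. For
$V\in C_c(\R^2)$ the convergence \eqref{eq:mean} is bounded on $\mathcal C$, by
\eqref{eq:laplace}, so it holds in $L^1(\mathcal C)$. By density it holds in
$L^1(\mathcal C)$ whenever $\|V\|_\omega<\infty$. Therefore
$\log Z_V\to-\frac12\partial_r^{-2}V$ in $L^1_{\rm loc}(\R^2)$, and applying
$-2\partial_r^2$ gives $\phi_V(t,\cdot,\cdot)\to V$ in $\mathcal D'(\R^2)$.
\end{proof}

\end{document}
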